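\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sg}{\operatorname{sg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Joins, foldings and regularity]{Joins, foldings and the regularity of vanishing ideals over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

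\begin{abstract}
Neves, Vaz Pinto and Villarreal proved that the regularity of the Eulerian ideal $I(X_G)$ of a graph is at least the maximum vertex join number $\mu(G)$, with equality for bipartite graphs. We show that, for every connected non-bipartite graph,
$$\reg I(X_G)=\max\{\mu(G)+1,\ \lambda(G)\},$$
where $\lambda(G)$ is defined by the homomorphisms of $G$ onto unicyclic graphs. This extends Frank's min--max theorem on joins and ears to parity joins. We also study the vanishing ideal over $G$ for a field with $q>2$ elements. Its regularity is $(q-2)(\mu(G)-1)+1$ if $G$ is bipartite, and $(q-2)(\lambda(G)-1)+1$ if $q$ is even and $G$ is arbitrary. All these values can be computed in polynomial time. In the remaining case, of non-bipartite graphs and odd $q\geq 5$, computing the regularity is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

A recurring problem in combinatorial commutative algebra is to read the Castelnuovo--Mumford regularity of an ideal from the graph that defines it. For the vanishing ideals over graphs, introduced by Renter\'ia, Simis and Villarreal in \cite{RSV}, the problem has a meaning in coding theory, since the regularity determines the degree at which the associated evaluation codes fill their ambient space. Over a general finite field its value is known for special families: complete bipartite graphs \cite{GR}, even cycles \cite{NVV15}, complete and complete multipartite graphs \cite{GRS,NV14}, parallel compositions of paths \cite{MNVV}, and bipartite graphs with a nested ear decomposition \cite{Ne20}. See \cite{NV21} for a survey.

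Let $G$ be a finite simple graph without isolated vertices and let $K$ be a field. Put $K[V_G]=K[x_v: v\in V_G]$ and $K[E_G]=K[t_e:e\in E_G]$, and define $\theta\colon K[E_G]\to K[V_G]$ by $\theta(t_{uv})=x_ux_v$.

\begin{definition}
For an integer $m\geq2$, let $I_m(G)=\theta^{-1}(x_u^m-x_v^m:u,v\in V_G)$.
\end{definition}

If $K=\FF_q$ and $m=q-1$, the binomials $x_u^m-x_v^m$ generate the ideal of the projective torus, so $I_{q-1}(G)$ is the vanishing ideal over $G$. The ideal $I_2(G)$ is the ideal $I(X_G)$ of Neves, Vaz Pinto and Villarreal \cite{NVV}, now called the \emph{Eulerian ideal}.

A \emph{join} is a set of edges containing at most half of the edges of each cycle. Let $\mu(G)$ be the largest size of a join and $b_0(G)$ the number of connected components. The main result of \cite{NVV} is that
\begin{equation}\label{eq:old}
\mu(G)\leq \reg I(X_G)\leq |V_G|-b_0(G)+1,
\end{equation}
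with equality on the left if $G$ is bipartite. Neves \cite[Theorem~4.13]{Ne} then proved that, for any graph, $\reg I(X_G)$ is the largest size of a \emph{parity join}, that is, of a set containing at most half of the edges of each \emph{even Eulerian subgraph} (a subgraph with even degrees and an even number of edges). For $\mu(G)$ there is a min--max theorem and a polynomial algorithm, due to Frank \cite{Fr}. To our knowledge neither was available for parity joins. They cannot come from general matroid theory: Bai, B\'erczi and Nalam \cite{BBN} have shown that, already for cographic matroids, Frank's equality fails and finding a maximum join is NP-hard.

In this article we compute $\reg I_m(G)$ in terms of $\mu(G)$ and one further invariant.

\begin{definition}\label{def:lambda}
Let $G$ be connected and non-bipartite. A \emph{folding} of $G$ is a graph homomorphism $\psi\colon G\to U$, surjective on edges, onto a connected graph $U$ with exactly one cycle. This cycle, $C_U$, may be a loop, and it is necessarily odd. For $\varepsilon\in E_U$ let $E_\varepsilon\subseteq E_G$ be the set of edges mapped to $\varepsilon$. Set
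$$
\lambda(G)=\max_{\psi}\Bigl(\,|E_U|+\tfrac12\sum_{\varepsilon\in C_U}\bigl(b_0(G-E_\varepsilon)-1\bigr)\Bigr),
$$
where isolated vertices count as components. If $G$ is connected and bipartite, set $\lambda(G)=\mu(G)$. In general, let $\lambda(G)$ be the sum of the values on the components.
\end{definition}

Let $G^\circ$ be a connected graph obtained by choosing a vertex in each component of $G$ and identifying the chosen vertices. Thus $G^\circ=G$ if $G$ is connected.

\begin{theorem}\label{thm:main}
Let $G$ be a simple graph without isolated vertices.
\begin{enumerate}
\item If $G$ is non-bipartite, then $\reg I(X_G)=\max\{\mu(G)+1,\lambda(G^\circ)\}$.
\item If $G$ is bipartite, then $\reg I_m(G)=(m-1)(\mu(G)-1)+1$ for all $m\geq 2$.
\item If $m$ is odd, then $\reg I_m(G)=(m-1)(\lambda(G)-1)+1$.
\end{enumerate}
\end{theorem}

Part (ii) extends the bipartite theorem of \cite{NVV} to all finite fields and dispenses with the nested ear decomposition required in \cite{Ne20}. Part (iii) covers every graph over every finite field of characteristic two.

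The regularity of $I(X_G)$ is also a minimum. Consider the subsets of $E_G$ that are unions of edge sets of even Eulerian subgraphs. A \emph{parity ear decomposition} is a maximal chain $\emptyset=E_0\subsetneq\dots\subsetneq E_s$ of such subsets, and its \emph{ears} are the sets $P_i=E_i\setminus E_{i-1}$.

\begin{theorem}\label{thm:ears}
Let $\beta$ be the number of edges of $G$ that lie in no even Eulerian subgraph. Then $\reg I(X_G)$, and hence the largest size of a parity join, is the minimum of $\beta+\sum_i\lfloor |P_i|/2\rfloor$ over all parity ear decompositions of $G$.
\end{theorem}

Theorem~\ref{thm:main} gives no formula for non-bipartite graphs when $m\geq4$ is even. Our last theorem shows that, unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable one exists.

\begin{theorem}\label{thm:complexity}
In the three cases of Theorem~\ref{thm:main}, the regularity can be computed in deterministic polynomial time. For each fixed odd prime power $q\geq5$, it is NP-hard to decide, given a connected graph $G$ and an integer $k$, whether $\reg I_{q-1}(G)\leq k$.
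\end{theorem}

For connected graphs, the formula in (iii) is nevertheless correct for every $m$ up to an error of at most $2|V_G|$ (Proposition~\ref{prop:approx}).

Our proofs pass through the rank of a generic weighted adjacency matrix, and they use two ideas from elsewhere. The relation between such ranks and ears is due to B.~Szegedy and C.~Szegedy \cite{SS} in characteristic two, and to Curran and Cattani \cite{CC}, in terms of non-splitting flags, in characteristic zero. The decomposition of the edge set induced by the kernel follows the description of dual defective toric varieties by Furukawa and Ito \cite{FI}. We prove the versions we need, since they must hold in every characteristic.

The plan of the article is the following. In Section~\ref{sec:ideals} we express the regularity as a covering radius. In Section~\ref{sec:bounds} we bound it from below by joins and foldings, and from above by ears. In Section~\ref{sec:reg} we show that the bounds meet (Theorem~\ref{thm:structure}) and deduce Theorems~\ref{thm:main} and~\ref{thm:ears}. Section~\ref{sec:complexity} contains the proof of Theorem~\ref{thm:complexity}.

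\section{The ideals}\label{sec:ideals}

\subsection{Assumptions and notation}
We write $n=|V_G|$ and $\ZZ_m=\ZZ/m\ZZ$, and we adopt the convention $\reg(0)=1$. Vectors are multiplied coordinatewise, $\one$ is the all-ones vector, and $b(W)=\sum_{v\in W}b_v$. For a commutative ring $A$ and $z\in A^{E_G}$, put
$$
(\partial z)_v=\sum_{e\ni v}z_e,\qquad \sigma(z)=\sum_e z_e,\qquad
Z(G;A)=\{z:\partial z=0,\ \sigma(z)=0\}.
$$
We use the same notation for auxiliary graphs with loops and parallel edges, a loop being counted twice in $\partial$. The code $Z(G;\ZZ_2)$ consists of the even Eulerian subgraphs.

\subsection{Regularity as a covering radius}
Let $E$ be a finite set. The \emph{weight} of a vector in $\ZZ_m^E$ is the sum of the representatives of its coordinates in $\{0,\dots,m-1\}$.

\begin{definition}
For a subgroup $C\subseteq\ZZ_m^E$, let $D(C)$ be the least integer such that every coset of $C$ contains a vector of weight at most $D(C)$. Put $D_m(G)=D(Z(G;\ZZ_m))$.
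\end{definition}

The function $D$ reverses inclusions and is additive on direct sums of codes on disjoint sets of coordinates. Hence, for a partition of $E$ into sets $E_i$, the projections of $C$ satisfy
\begin{equation}\label{eq:partition}
\textstyle D(C)\geq\sum_i D(C|_{E_i}).
\end{equation}

\begin{prop}\label{prop:radius}
$\reg I_m(G)=D_m(G)-m+2$. In particular, $\reg I(X_G)=D_2(G)$.
\end{prop}

\begin{proof}
The ideal $(x_u^m-x_v^m:u,v\in V_G)$ is spanned by the differences of monomials that have equal degrees and congruent exponents modulo $m$. Therefore $K[E_G]/I_m(G)$ has, in degree $d$, a basis indexed by the cosets of $Z(G;\ZZ_m)$ that are represented by some $\alpha\in\NN^{E_G}$ with $\sigma(\alpha)=d$. The Hilbert function is thus bounded, and each $t_e$ is a non-zerodivisor. So the quotient is Cohen--Macaulay of dimension one, and its regularity is the least degree from which its Hilbert function is constant \cite[Corollary~4.8]{Ei}.

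A coset of minimum weight $\tau$ occurs in degree $d$ exactly when $d\in\tau+m\NN$, and the cosets are equally distributed among the values of $\tau$ modulo $m$. Hence the Hilbert function takes its eventual value at $d$ if and only if no coset has minimum weight in $\{d+m,d+2m,\dots\}$. The regularity of the quotient is therefore $D_m(G)-m+1$.
\end{proof}

\subsection{The edge lattice}
Let $H$ be a connected non-bipartite graph, possibly with loops and parallel edges, and put $a(z)=(\partial z,\sigma(z))$. Any two vertices $u,v$, equal or not, are joined by an odd walk. The alternating sum of its edges is mapped by $a$ to $(\mathbf e_u+\mathbf e_v,1)$. It follows that $a(\ZZ^{E_H})$ is the lattice
$$
\Lambda=\{(b,d)\in\ZZ^{V_H}\times\ZZ: b(V_H)=2d\}.
$$
This lattice is saturated. So $Z(H;F)$ has codimension $|V_H|$ for every field $F$, and $a$ identifies the cosets of $Z(H;\ZZ_m)$ with $\Lambda/m\Lambda$. Thus $D_m(H)$ is the least integer such that each class of $\Lambda/m\Lambda$ contains some $a(\alpha)$ with $\alpha\in\NN^{E_H}$ and $\sigma(\alpha)\leq D_m(H)$.

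\begin{lemma}\label{lem:lattice}
For $H$ as above and $m,m'\geq2$:
\begin{enumerate}
\item $D_{mm'}(H)\leq D_m(H)+mD_{m'}(H)$;
\item $2D_m(H)\geq(m-1)(|V_H|+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\gamma\in\Lambda$, write $\gamma=a(\alpha)+m\gamma'$ and $\gamma'\equiv a(\alpha')\pmod{m'\Lambda}$, with $\sigma(\alpha)\leq D_m(H)$ and $\sigma(\alpha')\leq D_{m'}(H)$. Then $\alpha+m\alpha'$ represents $\gamma$ modulo $mm'\Lambda$.

(ii) Let $b$ be equal to $m-1$ at all vertices but one. At that vertex let it be $m-1$ or $m-2$, so that $b(V_H)+m$ is even, say equal to $2d$. If $\alpha\in\NN^{E_H}$ represents $(b+m\mathbf e_v,d)\in\Lambda$ modulo $m\Lambda$, then $2\sigma(\alpha)\geq b(V_H)=2d-m$ and $\sigma(\alpha)\equiv d\pmod m$. Hence $\sigma(\alpha)\geq d$, and $2d\geq(m-1)|V_H|-1+m$.
\end{proof}

\section{Joins, foldings and ears}\label{sec:bounds}

\subsection{Lower bounds}
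The first bound is immediate from the interpretation of joins in \cite{SZ}.

\begin{lemma}\label{lem:join}
If $G$ is non-bipartite, then $D_2(G)\geq\mu(G)+1$.
\end{lemma}

\begin{proof}
Let $J$ be a maximum join. Then $|J\triangle E_H|\geq|J|$ for every subgraph $H$ with even degrees, and the inequality is strict if $|E_H|$ is odd. The sets $J\triangle E_H$ with $|E_H|$ odd form a coset of $Z(G;\ZZ_2)$.
\end{proof}

Let $\psi\colon G\to U$ be a folding and let $\chi_\varepsilon$ be the indicator vector of $E_\varepsilon$. We claim that
\begin{equation}\label{eq:chi}
\chi_\varepsilon=(\pi_u+\pi_v+c)_{uv\in E_G}\quad\text{for some }\pi\in\ZZ^{V_G},\ c\in\ZZ.
\end{equation}
If $\varepsilon\notin C_U$, let $T_\varepsilon$ be the component of $U-\varepsilon$ that is a tree. Give its vertices alternating values $\pm1$, with $+1$ at the end of $\varepsilon$, and give the other vertices the value $0$. Pull these values back to $G$ and take $c=0$. If $\varepsilon\in C_U$, then $U-\varepsilon$ is a tree in which the ends of $\varepsilon$ lie in the same colour class. Give this class the value $0$ and the other class the value $-1$, and take $c=1$. This proves \eqref{eq:chi}. In particular, each $z\in Z(G;A)$ has sum zero on each $E_\varepsilon$.

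\begin{prop}\label{prop:lower}
If $G$ is connected and non-bipartite, then $D_m(G)\geq(m-1)\lambda(G)$ for all $m\geq2$.
\end{prop}

\begin{proof}
Fix a folding and put $C=Z(G;\ZZ_m)$. Since the vectors of $C|_{E_\varepsilon}$ have sum zero, $D(C|_{E_\varepsilon})\geq m-1$ for every $\varepsilon$. By \eqref{eq:partition}, it suffices to improve this to $\frac12(m-1)(b_0(G-E_\varepsilon)+1)$ when $\varepsilon\in C_U$.

Let $G_\varepsilon$ be the graph with edge set $E_\varepsilon$ obtained by contracting the components of $G-E_\varepsilon$. Let $\sg\colon V_G\to\{\pm1\}$ be the pull-back of the $2$-colouring of the tree $U-\varepsilon$ that is $+1$ at the ends of $\varepsilon$. For $z\in C$ and a component $H$ of $G-E_\varepsilon$, the equation $\sum_{v\in V_H}\sg(v)(\partial z)_v=0$ says that $\partial(z|_{E_\varepsilon})$ vanishes at the vertex $H$ of $G_\varepsilon$. Hence $C|_{E_\varepsilon}\subseteq Z(G_\varepsilon;\ZZ_m)$. The graph $G_\varepsilon$ is connected. It is also non-bipartite, because the product of $\sg$ with a $2$-colouring of $G_\varepsilon$ would be a $2$-colouring of $G$. Now apply Lemma~\ref{lem:lattice}(ii).
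\end{proof}

\subsection{Ear decompositions}
Let $F$ be a field and $Z\subseteq F^E$ a subspace. Write $\supp Z$ for the union of the supports of its elements, and put $\beta(Z)=|E\setminus\supp Z|$. An \emph{ear decomposition} of $Z$ is a maximal chain $\emptyset=E_0\subsetneq\dots\subsetneq E_s=\supp Z$ of supports of subspaces of $Z$. Its \emph{ears} are the sets $P_i=E_i\setminus E_{i-1}$. For $Z=Z(G;\ZZ_2)$ these are the parity ear decompositions of $G$.

Divide $\supp Z$ into \emph{classes}, according to the proportionality of the coordinate functions on $Z$. For a class $P$, the hyperplane $Z_P=\{z\in Z:z|_P=0\}$ has support $\supp Z\setminus P$, and it contains every subspace whose support misses an element of $P$. So an ear decomposition of $Z$ is an ear decomposition of some $Z_P$, followed by the ear $P$. In particular, for each $i$ there is a vector $z^{(i)}\in Z$ supported in $E_i$ and nowhere zero on $P_i$, and its restriction to $P_i$ is unique up to a scalar. We call $P_i$ \emph{odd} if $\sum_{e\in P_i}z^{(i)}_e\neq0$. Over $\FF_2$ this means that $|P_i|$ is odd.

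Let $h(Z)$ be the largest number of odd ears in an ear decomposition of $Z$. This number does not change when the field is extended.

\begin{lemma}\label{lem:average}
If $p$ is prime and $C\subseteq\FF_p^E$ is a subspace, then
$$2D(C)\leq(p-1)\bigl(|E|+\beta(C)-h(C)\bigr).$$
\end{lemma}

\begin{proof}
Fix an ear decomposition with $h(C)$ odd ears and a vector of $\FF_p^E$. For $i=s,\dots,1$, add to the vector the multiple of $z^{(i)}$ that minimizes its weight on $P_i$. This does not alter the ears already treated. The $p$ possible weights on $P_i$ have mean $(p-1)|P_i|/2$. If $P_i$ is odd, they are pairwise incongruent modulo $p$, so the least of them is at least $(p-1)/2$ below the mean. Finally, each coordinate outside $\supp C$ contributes at most $p-1$.
\end{proof}

For $p=2$ this is the easy half of Frank's theorem; see \cite{BBN} for binary matroids. For $w\in F^E$, consider the symmetric bilinear form $B_w(f,g)=\sum_e w_ef_eg_e$.

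\begin{lemma}[cf.\ \cite{SS,CC}]\label{lem:rank}
Let $F$ be algebraically closed, let $R=Z^\perp$, and let $\rho$ be the largest rank of $B_w$ on $R$, for $w\in Z$. Then $|E|+\beta(Z)-h(Z)=2\dim R-\rho$.
\end{lemma}

\begin{proof}
Deleting a coordinate outside $\supp Z$ lowers both sides by two, so we may assume $\beta(Z)=0$. For $w\in Z$ without zero coordinates, put $B^*_w(z,z')=\sum_e z_ez'_e/w_e$, a form on $Z$. Let $\eta(Z)$ be its rank for general $w$. Multiplication by $w$ maps the radical $\{f\in R:wf\in Z\}$ of $B_w$ onto the radical of $B_w^*$. Hence $\dim R-\rho=\dim Z-\eta(Z)$, and we must show that $\eta(Z)=h(Z)$.

For each class $P$, write $z_e=c_e\xi_P(z)$ for $e\in P$, where $\xi_P$ is a linear form. Then
$$
B_w^*(z,z')=\sum_P\Bigl(\sum_{e\in P}c_e\Bigr)\frac{\xi_P(z)\,\xi_P(z')}{\xi_P(w)}.
$$
Fix $P$, and take a basis of $Z$ whose vectors, after the first, lie in $Z_P$. View the matrix of $B_w^*$ as a rational function of $w$. Only its first diagonal entry can have a pole along $Z_P$, and it has one exactly when $P$ is odd. The block obtained by deleting the first row and column restricts, on $Z_P$, to the corresponding matrix for $Z_P$. So $\eta(Z)\geq\eta(Z_P)$. If $P$ is odd, take a minor of the block that does not vanish on $Z_P$ and border it with the first row and column. The result has a pole, so $\eta(Z)\geq\eta(Z_P)+1$. By induction on $\dim Z$, we get $\eta(Z)\geq h(Z)$.

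Conversely, suppose that $\eta(Z)>0$. A nonzero minor of size $\eta(Z)$ is homogeneous of negative degree, so it has a pole along some $Z_P$. In the basis adapted to $P$, some minor of the same size then has a pole along $Z_P$. Hence $P$ is odd, and the cofactor of the first entry in this minor does not vanish on $Z_P$. By induction, $\eta(Z)\leq\eta(Z_P)+1=h(Z_P)+1\leq h(Z)$.
\end{proof}

We shall use Frank's theorem \cite[Theorem~4.5]{Fr} in the following form. A $2$-edge-connected graph $H$ has an ear decomposition, in the usual sense, with $\sum_i\lfloor|P_i|/2\rfloor=\mu(H)$, and it can be found in polynomial time. Such a decomposition is an ear decomposition of the cycle space of $H$. Moreover, $\mu$ is additive over the bridges and the $2$-edge-connected components of a graph. So the cycle space $Z'=\ker\partial$ of any graph $G$, over a field of characteristic two, satisfies
\begin{equation}\label{eq:frank}
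|E_G|+\beta(Z')-h(Z')\leq2\mu(G).
\end{equation}

\section{Regularity}\label{sec:reg}

\subsection{Weighted adjacency matrices}
In this subsection and the next, $G$ is connected and non-bipartite, $F$ is algebraically closed, and
$$
Z=Z(G;F),\qquad R=Z^\perp=\{(\pi_u+\pi_v+c)_{uv\in E_G}:\pi\in F^{V_G},\ c\in F\}.
$$
Recall that $\dim R=n$. For $w\in F^{E_G}$, let $A_w$ be the symmetric matrix with entry $w_{uv}$ at each edge $uv$ and zeros elsewhere. For $y\in F^{V_G}$, put
$$
\hat y=(y_uy_v)_{uv\in E_G},\qquad Q_w(y)=\sigma(w\hat y).
$$
Then $\partial(w\hat y)=y\cdot(A_wy)$, and the polar form of $Q_w$ has matrix $A_w$. Let $\rho_F$ be the largest rank of $A_w$ for $w\in Z$.

If $w\in Z$, and $f,f'\in R$ are given by $(\pi,c)$ and $(\pi',c')$, then expanding the sum gives
\begin{equation}\label{eq:forms}
B_w(f,f')=\pi^{\mathsf T}A_w\pi'.
\end{equation}
So $B_w$ on $R$ has the same rank as $A_w$. By Lemmas~\ref{lem:average} and~\ref{lem:rank}, if $F$ has characteristic $p>0$, then
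\begin{equation}\label{eq:upper}
2D_p(G)\leq(p-1)\bigl(|E_G|+\beta(Z)-h(Z)\bigr)=(p-1)(2n-\rho_F).
\end{equation}

\begin{definition}
We say that $G$ is \emph{isotropic} over $F$ if there is a dense open set $\Omega\subseteq Z$ such that, for $w\in\Omega$, the matrix $A_w$ has rank $\rho_F$ and $Q_w$ vanishes on $\ker A_w$.
\end{definition}

\begin{lemma}\label{lem:dichotomy}
If $G$ is not isotropic over $F$, then $F$ has characteristic two and $2n-\rho_F\leq2\mu(G)+2$.
\end{lemma}

\begin{proof}
Since $2Q_w(y)=y^{\mathsf T}A_wy$, the characteristic is two. Then $Z$ is a hyperplane of $Z'=\ker\partial$, and it is contained in the closed set $Y=\{w\in Z':\operatorname{rank}A_w\leq\rho_F\}$.

Suppose that $Y\neq Z'$, so that $Z$ is an irreducible component of $Y$. Let $\Omega$ consist of the points of $Z$ of rank $\rho_F$ that lie on no other component. Take $w\in\Omega$. For $y\in\ker A_w$ we have $w\hat y\in Z'$, and $A_{w\hat y}=\operatorname{diag}(y)A_w\operatorname{diag}(y)$. Thus $\{w\hat y:y\in\ker A_w\}$ is an irreducible subset of $Y$. It contains $w$, because $\one\in\ker A_w$, so it lies in $Z$. This says that $Q_w$ vanishes on $\ker A_w$, contrary to the hypothesis.

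Hence $Y=Z'$, and $\rho_F$ is also the largest rank of $A_w$ on $Z'$. The space $Z'^\perp$ has dimension $n-1$, and \eqref{eq:forms} holds for $w\in Z'$ and $c=c'=0$. Lemma~\ref{lem:rank} and \eqref{eq:frank} now give $2(n-1)-\rho_F\leq2\mu(G)$.
\end{proof}

\subsection{From a kernel to a folding}
We will use the following consequence of Cramer's rule. Let $M(t)$ be a polynomial matrix that attains its generic rank at $t=0$. Then each vector of $\ker M(0)$ is the value at $0$ of a rational vector $y(t)$, regular at $0$, with $M(t)y(t)=0$.

\begin{theorem}\label{thm:structure}
If $G$ is isotropic over $F$, then $2n-\rho_F\leq2\lambda(G)$. Moreover, there are subspaces $S,T\subseteq R$, defined over the prime field, such that $\dim S+\dim T=2n-\rho_F$ and $B_w(S,T)=0$ for all $w\in Z$.
\end{theorem}

\begin{proof}
For $w\in\Omega$, put $N=\ker A_w$, and let $R_0=R_0(w)=\{f\in R:wf\in Z\}$ be the radical of $B_w$ on $R$. Both spaces have dimension $k=n-\rho_F$. For two edges $e,e'$, the condition that $f_e=f_{e'}$ for all $f\in R_0(w)$ is closed on $\Omega$, because the rank is constant there. After shrinking $\Omega$, we may assume that each of these conditions holds either everywhere or nowhere on $\Omega$. Fix $w\in\Omega$.

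\smallskip\noindent
\emph{Step 1. The map $y\mapsto\hat y$ sends $N$ dominantly to $R_0$.}
Let $y\in N$ and $w'\in Z$. Extend $y$ to a rational vector $y(t)$ in the kernel of $A_{w+tw'}$. By isotropy, $Q_{w+tw'}(y(t))=0$ identically. Differentiating at $t=0$ gives
$$0=Q_{w'}(y)+y^{\mathsf T}A_w\,y'(0)=\sigma(w'\hat y).$$
As $w'$ is arbitrary, $\hat y\in R$. Also $\partial(w\hat y)=0$ and $\sigma(w\hat y)=Q_w(y)=0$, so $\hat y\in R_0$. Since $G$ is connected and has an odd cycle, the fibre over $\one$ is $\{\pm\one\}$. As $\dim N=\dim R_0$, the map is dominant.

\smallskip\noindent
\emph{Step 2. The folding.}
Let $\ell_v$ be the coordinate functions on $N$, and $\zeta_e$ those on $R_0$. They all take the value $1$ at $\one$, so proportional ones are equal. Let $U$ be the graph whose vertices are the distinct forms $\ell_v$ and whose edges are the distinct pairs $\{\ell_u,\ell_v\}$ with $uv\in E_G$. Put $\psi(v)=\ell_v$.

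By Step 1, the substitution $\zeta_{uv}\mapsto\ell_u\ell_v$ embeds the function field of $R_0$ in that of $N$. By unique factorization, $\zeta_e=\zeta_{e'}$ exactly when $e$ and $e'$ have the same image $\varepsilon$ in $U$. Denote this form by $\zeta_\varepsilon$. An integer relation with coefficients $c_\varepsilon$ among the incidence vectors of the edges of $U$ gives $\prod_\varepsilon\zeta_\varepsilon^{c_\varepsilon}=1$. The $\zeta_\varepsilon$ are pairwise non-proportional linear forms, so all the $c_\varepsilon$ vanish. Therefore $|E_U|\leq|V_U|$. Being a homomorphic image of $G$, the graph $U$ is connected and is not a tree. So $\psi$ is a folding, and its classes $E_\varepsilon$ do not depend on $w\in\Omega$.

\smallskip\noindent
\emph{Step 3. An orthogonal decomposition.}
Let $S$ be the span of the vectors $\chi_\varepsilon$. By \eqref{eq:chi} we have $R_0\subseteq S\subseteq R$. The space $R_0$ contains $\one$ and separates the classes, so it generates $S$ as an algebra. Let $T$ be the orthogonal of $S$ in $R$ with respect to $B_w$. Put
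$$R_\varepsilon=\{f\in R:\supp f\subseteq E_\varepsilon\},\qquad r_\varepsilon=\dim R_\varepsilon.$$
The vectors of $Z$ are orthogonal to $R$, so $B_{w'}(S,R_\varepsilon)=0$ for all $w'\in Z$. In particular, $R_\varepsilon\subseteq T$. We claim that $T=\bigoplus_\varepsilon R_\varepsilon$.

Let $f\in T$, $g\in R_0$ and $w'\in Z$. Extend $g$ to a rational vector $g(t)\in R_0(w+tw')$. The classes are constant on $\Omega$, so $g(t)\in S$ and hence $g'(0)\in S$. Differentiating $B_{w+tw'}(g(t),f)=0$ gives
$$0=B_{w'}(g,f)+B_w(g'(0),f)=\sigma(w'gf).$$
Thus $gf\in R$. For $s\in S$ we have $B_w(gf,s)=B_w(f,gs)=0$, so in fact $gf\in T$. Therefore $T$ is closed under multiplication by the algebra $S$, and the claim follows.

Since $S$ contains the radical $R_0$, we have $\dim S+\dim T=n+k$, that is,
\begin{equation}\label{eq:sum}
\textstyle\sum_{\varepsilon}(r_\varepsilon+1)=2n-\rho_F.
\end{equation}
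This proves the second assertion of the theorem. For the same reason, the orthogonal of $T$ in $R$ is $S$. As the spaces $R_\varepsilon$ are mutually orthogonal, the radical of $B_w$ on $R_\varepsilon$ is the line spanned by $\chi_\varepsilon$.

\smallskip\noindent
\emph{Step 4. Bounds for $r_\varepsilon$.}
The space $R_\varepsilon$ is the kernel of the restriction of $R$ to $E_G\setminus E_\varepsilon$. The vectors of $R$ take arbitrary values on a spanning forest of $G-E_\varepsilon$. Hence
\begin{equation}\label{eq:cycle}
r_\varepsilon\leq b_0(G-E_\varepsilon).
\end{equation}
Now let $\varepsilon\notin C_U$. As before, let $T_\varepsilon$ be the component of $U-\varepsilon$ that is a tree. Let $u_\varepsilon$ be the number of components of the subgraph of $G$ induced by the vertices over $T_\varepsilon$. We show that
\begin{equation}\label{eq:bridge}
r_\varepsilon+1\leq2u_\varepsilon.
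\end{equation}

Choose $\varepsilon_0\in C_U$. The graph $U-\varepsilon-\varepsilon_0$ consists of two trees, one of them $T_\varepsilon$, and each contains one end of $\varepsilon$. Let $\sg$ be the pull-back of its $2$-colouring with value $+1$ at both ends of $\varepsilon$. For a component $H$ of $G-E_\varepsilon-E_{\varepsilon_0}$, let $s_H$ be the indicator vector of the edges of $E_\varepsilon$ that meet $H$.

Let $\pi$ be $\sg$ on $H$ and $0$ elsewhere. The vector $f=(\pi_u+\pi_v)_{uv}\in R$ is supported in $E_\varepsilon\cup E_{\varepsilon_0}$, and $\chi_\varepsilon f=s_H$. For every $g\in R_0$,
$$
0=B_w(f,g)=\zeta_\varepsilon(g)B_w(f,\chi_\varepsilon)+\zeta_{\varepsilon_0}(g)B_w(f,\chi_{\varepsilon_0}).
$$
The forms $\zeta_\varepsilon$ and $\zeta_{\varepsilon_0}$ are linearly independent, so $f\in T$. By Step 3, $s_H\in R_\varepsilon$.

Let $L$ be the span of the $s_H$ with $H$ over $T_\varepsilon$, and let $L'$ be the span of the others. Then $\dim L\leq u_\varepsilon$ and $\chi_\varepsilon\in L\cap L'$. We claim that $R_\varepsilon=L+L'$. Indeed, let $(\pi_u+\pi_v+c)_{uv}\in R_\varepsilon$. Any two ends of edges of $E_\varepsilon$ in a component $H$ lie over the same vertex of $U$. A path joining them in $H$ maps to a closed walk in a tree, so it has even length. Along this path $\pi_u+\pi_v+c=0$, so $\pi$ agrees at its two ends. Hence the vector is a combination of $\chi_\varepsilon$ and the $s_H$, as claimed.

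The vectors $s_H$ spanning $L'$ have disjoint supports, and $B_w(s_H,s_H)=\sigma(ws_H)=0$. So $B_w$ vanishes on $L'$. Since $B_w$ is nondegenerate on $R_\varepsilon/\langle\chi_\varepsilon\rangle$, we get $\dim L'-1\leq(r_\varepsilon-1)/2$. Thus
$$r_\varepsilon\leq\dim L+\dim L'-1\leq u_\varepsilon+(r_\varepsilon-1)/2,$$
which is \eqref{eq:bridge}.

\smallskip\noindent
\emph{Step 5. Refining the folding.}
For each $\varepsilon\notin C_U$, replace the end of $\varepsilon$ in $T_\varepsilon$ by $u_\varepsilon$ vertices, one for each component $H$ over $T_\varepsilon$. Send each vertex of $G$ over that end to the new vertex given by its component. Each such $H$ meets at least one edge of $E_\varepsilon$, because $G$ is connected.

The ends outside $H$ of the edges of $E_\varepsilon$ that meet $H$ all have the same new image. This is clear if they lie over $C_U$. Otherwise they lie over the end in $T_{\varepsilon'}$ of the next edge $\varepsilon'$ towards $C_U$, and they belong to the component over $T_{\varepsilon'}$ that contains $H$.

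We obtain a folding with the same cycle, the same classes over the cycle, and $\sum u_\varepsilon$ further edges. By \eqref{eq:sum}, \eqref{eq:cycle} and \eqref{eq:bridge},
\[
2n-\rho_F\leq\sum_{\varepsilon\in C_U}\bigl(b_0(G-E_\varepsilon)+1\bigr)+2\sum_{\varepsilon\notin C_U}u_\varepsilon\leq2\lambda(G).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:meet}
Let $G$ be connected and non-bipartite.
\begin{enumerate}
\item If $G$ is isotropic over $\overline\FF_p$, then $\lambda(G)=n-\frac12\rho_{\overline\FF_p}$ and $D_p(G)=(p-1)\lambda(G)$.
\item If $G$ is isotropic over $\overline\FF_p$ for every prime $p$ dividing $m$, then $D_m(G)=(m-1)\lambda(G)$. This is the case for all odd $m$.
\item $D_2(G)=n-\frac12\rho_{\overline\FF_2}=\max\{\mu(G)+1,\lambda(G)\}$.
\item $\lambda(G)=n-\frac12\rho_\CC$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Proposition~\ref{prop:lower}, \eqref{eq:upper} and Theorem~\ref{thm:structure},
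$$(p-1)\lambda(G)\leq D_p(G)\leq(p-1)\bigl(n-\tfrac12\rho_{\overline\FF_p}\bigr)\leq(p-1)\lambda(G).$$

(ii) Since $(m-1)+m(m'-1)=mm'-1$, Lemma~\ref{lem:lattice}(i) extends the upper bound from primes to their products. The lower bound is Proposition~\ref{prop:lower}. The last assertion follows from Lemma~\ref{lem:dichotomy}.

(iii) By Lemma~\ref{lem:join}, Proposition~\ref{prop:lower} and \eqref{eq:upper},
$$\max\{\mu(G)+1,\lambda(G)\}\leq D_2(G)\leq n-\tfrac12\rho_{\overline\FF_2}.$$
The last term is at most $\lambda(G)$ if $G$ is isotropic over $\overline\FF_2$. Otherwise it is at most $\mu(G)+1$, by Lemma~\ref{lem:dichotomy}.

(iv) A basis of $Z(G;\ZZ)$ gives a basis of $Z(G;F)$ for every field $F$. In this basis the minors of $A_w$ are polynomials with integer coefficients. So $\rho_\CC=\rho_{\overline\FF_p}$ for large $p$, and (i) applies.
\end{proof}

\subsection{The formulas}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
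By Proposition~\ref{prop:radius}, it suffices to compute $D_m(G)$.

(i) The graphs $G$ and $G^\circ$ have the same cycles. So they have the same joins and the same even Eulerian subgraphs. Apply Corollary~\ref{cor:meet}(iii) to $G^\circ$.

(ii) In a bipartite graph, $\sigma(z)$ is the sum of $\partial z$ over one colour class. Hence $Z(G;\ZZ_m)=\ker\partial$, and $D_m$ is additive over the components. So is $\mu$, and we may assume that $G$ is connected.

Form $G^+$ by attaching a triangle $vv'v''$ at a vertex $v$ of $G$, and let $z\in Z(G^+;A)$. Summing $\partial z$ over the colour class of $G$ that does not contain $v$ shows that $z$ has sum zero on $E_G$. Hence it has sum zero on the triangle. As $z_{vv'}=-z_{v'v''}=z_{vv''}$, it vanishes on the triangle. Thus $Z(G^+;A)=Z(G;A)\times0$, and
$$D_m(G^+)=D_m(G)+3(m-1).$$
For $w\in Z(G^+;F)$, the value $Q_w(y)$ is the sum of $y_u(A_wy)_u$ over one colour class of $G$. So $G^+$ is isotropic in every characteristic. By Corollary~\ref{cor:meet}(ii), the ratio $D_m(G)/(m-1)$ equals $\lambda(G^+)-3$ for all $m$. For $m=2$ it equals $\mu(G)$, by the bipartite case of \eqref{eq:old}. Hence $D_m(G)=(m-1)\mu(G)$.

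(iii) For odd $m$, the equation $\partial z=0$ implies $\sigma(z)=0$. So $D_m$ is again additive over the components. Apply (ii) to the bipartite ones and Corollary~\ref{cor:meet}(ii) to the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ears}]
Put $C=Z(G;\ZZ_2)$. The minimum in the statement is $\frac12(|E_G|+\beta(C)-h(C))$. If $G$ is non-bipartite, it equals $D_2(G)$, by \eqref{eq:upper} and Corollary~\ref{cor:meet}(iii) applied to $G^\circ$. If $G$ is bipartite, then $C$ is the cycle space. In this case the minimum lies between $D_2(G)$ and $\mu(G)$, by Lemma~\ref{lem:average} and \eqref{eq:frank}, and these two numbers are equal.
\end{proof}

\begin{examp}
Both terms in Theorem~\ref{thm:main}(i) are needed. For a cycle of odd length $n$ we have $\mu(G)=(n-1)/2$, while the identity is a folding and $\lambda(G)=n$. Now let $G$ consist of two triangles joined by an edge. Then $\mu(G)=3$. The space $Z(G;\CC)$ is a line, and its generator gives a matrix of rank $5$. So $\lambda(G)=7/2$, which is attained by folding $G$ onto a loop. Hence $\reg I(X_G)=4$, in agreement with the computer calculation reported in \cite{NVV}.
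\end{examp}

\begin{rmk}
Let $G$ be connected and non-bipartite, with more than one cycle, and let $Y$ be the complex projective variety defined by its toric ideal. Then $\dim Y=n-1$. The cone over the dual variety of $Y$ is the closure of the set of vectors $w\hat y$, with $w\in Z(G;\CC)$ and $y\in(\CC^*)^{V_G}$. Its tangent space at a general $w$ is $Z+wR=R_0^\perp$. So the dual defect of $Y$ is $\operatorname{def}Y=n-\rho_\CC-1$, and for even $q$ we obtain
$$
\reg K[E_G]/I_{q-1}(G)=\tfrac12(q-2)(\dim Y+\operatorname{def}Y).
$$
\end{rmk}

\begin{prop}\label{prop:approx}
For every connected graph $G$ and every $m\geq2$,
$$0\leq\reg I_m(G)-\bigl((m-1)(\lambda(G)-1)+1\bigr)\leq2|V_G|.$$
\end{prop}

\begin{proof}
We may assume that $G$ is non-bipartite and $m$ is even. The first inequality is Proposition~\ref{prop:lower}. By Corollary~\ref{cor:meet}, both $D_2(G)$ and $\lambda(G)$ are at most $n$. So it suffices to prove that $D_m(G)\leq D_2(G)+m\lambda(G)$.

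Given $\gamma\in\Lambda$, write $\gamma=a(\alpha)+2\gamma'$ with $\alpha\in\NN^{E_G}$, $\sigma(\alpha)\leq D_2(G)$ and $\gamma'\in\Lambda$. For odd $M$, choose $\gamma_M\in\Lambda$ so that $\gamma_M/M\to2\gamma'/m$ as $M\to\infty$. By Corollary~\ref{cor:meet}(ii), there is $\alpha_M\in\NN^{E_G}$ with $a(\alpha_M)\in\gamma_M+M\Lambda$ and $\sigma(\alpha_M)\leq M\lambda(G)$. A limit point of $m\alpha_M/(2M)$ is a real vector $\alpha'\geq0$ with
$$a(\alpha')\in\gamma'+\tfrac m2\Lambda,\qquad\sigma(\alpha')\leq\tfrac m2\lambda(G).$$
Replace $\alpha'$ by a vertex of the polytope of non-negative vectors with the same image under $a$. The components of its support are trees or odd unicyclic graphs, and $\partial\alpha'$ is integral, so $2\alpha'$ is integral. Then $\alpha+2\alpha'$ represents $\gamma$ modulo $m\Lambda$ and has the required weight.
\end{proof}

\section{Complexity}\label{sec:complexity}

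This section proves Theorem~\ref{thm:complexity}.

\subsection{The polynomial cases}
Since $\mu(G)$ can be computed in polynomial time \cite{Fr}, it is enough to compute $\rho_\CC$ for a connected non-bipartite graph, by Corollary~\ref{cor:meet}(iv).

The \emph{non-commutative rank} of a space $\mathcal A$ of rational $n\times n$ matrices is the minimum of $2n-\dim S-\dim T$ over the pairs of subspaces of $\QQ^n$ with $S^{\mathsf T}\mathcal AT=0$. It is an upper bound for the ranks of the matrices in $\mathcal A\otimes\CC$, and it can be computed in deterministic polynomial time from a basis of $\mathcal A$ \cite{GGOW,IQS}.

Take $\mathcal A=\{A_w:w\in Z(G;\QQ)\}$. In characteristic zero, the map $\pi\mapsto(\pi_u+\pi_v)_{uv}$ identifies $F^{V_G}$ with $R$ and $A_w$ with $B_w$. So the second assertion of Theorem~\ref{thm:structure} shows that the non-commutative rank of $\mathcal A$ is exactly $\rho_\CC$.

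\subsection{Orientations modulo $m$}
From now on $m=q-1\geq4$ is even. We reduce from the satisfiability of a formula $\Phi$, in conjunctive normal form, in which every variable occurs once unnegated and twice negated. This problem is NP-complete. Indeed, as in \cite{To}, one replaces the occurrences of each variable by new variables linked in a cycle of implications, and then one exchanges some variables with their negations.

We define a hypergraph $\mathcal H$ with multiple edges. Its vertex set $X$ consists of a root $o$, one vertex for each clause, and three vertices $g,g',g''$ for each variable. Its edges are the following:
\begin{itemize}
\item the singleton $f_0=\{o\}$;
\item the \emph{spokes} $\{o,v\}$, taken $m-3$ times if $v$ is one of the vertices $g$, and $m-2$ times for every other $v\neq o$;
\item for each variable, the triangle $\{g,g'\}$, $\{g',g''\}$, $\{g,g''\}$;
\item for each variable, a \emph{positive} edge $\{o,g',\kappa\}$, where $\kappa$ is the clause of its unnegated occurrence, and a \emph{negative} edge $\{o,g,\kappa\}$ for each of its two negated occurrences.
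\end{itemize}
An \emph{orientation} chooses a \emph{head} in each edge. The \emph{load} of a vertex is the number of edges of which it is the head. A vector $b\in\ZZ^{X\setminus\{o\}}$ is \emph{attained} if some orientation has loads congruent to $b$ modulo $m$ on $X\setminus\{o\}$. Let $b^*$ be $m-1$ on the clauses and $0$ on the triangles.

\begin{lemma}\label{lem:sat}
If $\Phi$ is satisfiable, then every vector is attained. If $b^*$ is attained, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. We order $X$, starting with $o$, and allot to each $v\neq o$ a set of $m-1$ edges, each containing $v$ and an earlier vertex. These sets will be disjoint. Each vertex receives its spokes, and the other edges are allotted as follows.
\begin{itemize}
\item For a true variable, use the order $g,g',g''$. Give the two negative edges to $g$, the edge $\{g,g'\}$ to $g'$, and $\{g,g''\}$ to $g''$.
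\item For a false variable, use the order $g',g'',g$. Give the positive edge to $g'$, the edge $\{g',g''\}$ to $g''$, and the other two edges of the triangle to $g$.
\item The clauses come last. Each receives the edge of one of its true literals.
\end{itemize}
Orient the remaining edges arbitrarily, and treat the vertices from last to first. At $v$, we may direct any number of its $m-1$ edges to $v$ and the others to earlier vertices. In this way we give $v$ any load modulo $m$, without affecting the later vertices.

Conversely, suppose that an orientation attains $b^*$. The edges of a triangle contribute $0$, $1$ or $2$ to the load of each of its vertices, and $3$ in total. So they contribute exactly $1$ at some vertex. The other edges must then contribute at least $m-1$ at that vertex. Hence either $g'$ is the head of the positive edge, or $g$ is the head of both negative edges. Declare the variable false in the first case and true otherwise. Each clause has load at least $m-1$, so it is the head of a positive or a negative edge. The corresponding literal is true.
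\end{proof}

\subsection{The reduction}
Let $G$ be the graph obtained from the independent set $X$ by adding, for each edge $f$ of $\mathcal H$, a clique on a set $W_f$ of five new vertices, all joined to all the vertices of $f$. This graph is simple, connected and non-bipartite. Let $c$ be the number of edges of $\mathcal H$, and put $\omega=(5m-4)/2$. By Proposition~\ref{prop:radius}, the next result completes the proof of Theorem~\ref{thm:complexity}.

\begin{prop}
$D_m(G)\leq c\,\omega+m-1$ if and only if $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
Suppose that $\Phi$ is not satisfiable. Let $b$ be $m-1$ on the sets $W_f$ and $b^*$ on $X\setminus\{o\}$, and choose $b_o$ so that $b(X)=c$. Then $(b,c\,\omega)\in\Lambda$. Let $\alpha\in\NN^{E_G}$ represent this element modulo $m\Lambda$. On the sets $W_f$, the coordinates of $\partial\alpha$ are odd and at least $m-1$. So the edges between $W_f$ and $X$ have odd total weight, for each $f$, and $(\partial\alpha)(X)\geq c$. Equality would give an orientation attaining $b^*$, which Lemma~\ref{lem:sat} excludes. Hence $2\sigma(\alpha)>5c(m-1)+c=2c\,\omega$. As $\sigma(\alpha)\equiv c\,\omega\pmod m$, we conclude that $D_m(G)\geq c\,\omega+m$.

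Now suppose that $\Phi$ is satisfiable, and let $(b,d)\in\Lambda$. For $f\neq f_0$, let $s_f\in\{1,2\}$ have the parity of $b(W_f)$. We claim that, for any $s_f$ vertices of $f$, equal or not, there is $\alpha_f\in\NN^{E_G}$ with the following properties:
\begin{itemize}
\item $\alpha_f$ is supported on the edges that meet $W_f$, and $\sigma(\alpha_f)\leq\omega$;
\item $\partial\alpha_f\equiv b\pmod m$ on $W_f$;
\item on $X$, the vector $\partial\alpha_f$ is the sum of the unit vectors of the chosen vertices.
\end{itemize}

Let $y_1\geq\dots\geq y_5$ be the residues of $b$ on $W_f$, taken in $\{0,\dots,m-1\}$. If they are all zero, or if $2y_1>\sum y_i$, add $m$ to $y_2$ and to $y_3$. The sum is then at most $4m-3$. In all cases we now have
$$\textstyle 2\leq\sum y_i\leq5m-5,\qquad 2\max y_i\leq\sum y_i.$$
Subtract $1$ from a largest coordinate, and do this $s_f$ times. Each subtraction preserves the inequality $2\max y_i\leq\sum y_i+1$. The final sum is even, so the final vector satisfies $2\max y_i\leq\sum y_i$. It is therefore the degree sequence of a loopless multigraph on $W_f$. Add $s_f$ edges joining the lowered coordinates to the chosen vertices, and let $\alpha_f$ record the edge multiplicities. The even number $2\sigma(\alpha_f)$ is at most $5m-5+s_f$, hence at most $5m-4$. This proves the claim.

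Whenever $s_f=2$, fix one of the two vertices arbitrarily. By Lemma~\ref{lem:sat}, we can choose the remaining vertex of each $f$ so that $\alpha=\sum_{f\neq f_0}\alpha_f$ satisfies $\partial\alpha\equiv b\pmod m$ on $X\setminus\{o\}$. Then $(b,d)-a(\alpha)$ is congruent modulo $m\Lambda$ to an element of the edge lattice of the complete graph $\K_6$ on $W_{f_0}\cup\{o\}$.

By \cite{GRS} (see also \cite[Theorem~4.3]{NV14}), the quotient by the vanishing ideal over $\K_6$ has regularity $\lceil5(q-2)/2\rceil=\omega$. So $D_m(\K_6)=\omega+m-1$, by Proposition~\ref{prop:radius}. Therefore $D_m(G)\leq(c-1)\omega+\omega+m-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBN} Y.~Bai, K.~B\'erczi and C.~Nalam, \emph{Joins and ear decompositions beyond graphic matroids}, arXiv:2608.01059 (2026).

\bibitem{CC} R.~Curran and E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J.~Symbolic Comput. 42 (2007), 115--135.

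\bibitem{Ei} D.~Eisenbud, \emph{The geometry of syzygies}, Springer, 2005.

\bibitem{Fr} A.~Frank, \emph{Conservative weightings and ear-decompositions of graphs}, Combinatorica 13 (1993), 65--81.

\bibitem{FI} K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, arXiv:1605.05801.

\bibitem{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson, \emph{Operator scaling: theory and applications}, Found. Comput. Math. 20 (2020), 223--290.

\bibitem{GR} M.~Gonz\'alez-Sarabia and C.~Renter\'ia, \emph{Evaluation codes associated to complete bipartite graphs}, Int. J.~Algebra 2 (2008), 163--170.

\bibitem{GRS} M.~Gonz\'alez-Sarabia, C.~Renter\'ia and E.~Sarmiento, \emph{Parameterized codes over some embedded sets and their applications to complete graphs}, Math. Commun. 18 (2013), 377--391.

\bibitem{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity 27 (2018), 561--593.

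\bibitem{MNVV} A.~Macchia, J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Regularity of the vanishing ideal over a parallel composition of paths}, J.~Commut. Algebra 12 (2020), 391--407.

\bibitem{Ne20} J.~Neves, \emph{Regularity of the vanishing ideal over a bipartite nested ear decomposition}, J.~Algebra Appl. 19 (2020), 2050126.

\bibitem{Ne} J.~Neves, \emph{Eulerian ideals}, arXiv:2011.03416.

\bibitem{NV14} J.~Neves and M.~Vaz Pinto, \emph{Vanishing ideals over complete multipartite graphs}, J.~Pure Appl. Algebra 218 (2014), 1084--1094.

\bibitem{NV21} J.~Neves and M.~Vaz Pinto, \emph{Parameterized codes over graphs}, arXiv:2112.07297.

\bibitem{NVV15} J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Vanishing ideals over graphs and even cycles}, Comm. Algebra 43 (2015), 1050--1075.

\bibitem{NVV} J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Joins, ears and Castelnuovo--Mumford regularity}, J.~Algebra 560 (2020), 67--88.

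\bibitem{RSV} C.~Renter\'ia, A.~Simis and R.~H.~Villarreal, \emph{Algebraic methods for parameterized codes and invariants of vanishing ideals over finite fields}, Finite Fields Appl. 17 (2011), 81--104.

\bibitem{SZ} P.~Sol\'e and T.~Zaslavsky, \emph{The covering radius of the cycle code of a graph}, Discrete Appl. Math. 45 (1993), 63--70.

\bibitem{SS} B.~Szegedy and C.~Szegedy, \emph{Symplectic spaces and ear-decomposition of matroids}, Combinatorica 26 (2006), 353--377.

\bibitem{To} C.~A.~Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. 8 (1984), 85--89.

\end{thebibliography}

\end{document}
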